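\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Finite generators, one letter at a time]{Finite generating partitions for ergodic actions, one letter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite generator, generating partition, Shannon entropy, prefix-free code, ergodic, countable groups}

\begin{abstract}
We give a short proof of Seward's theorem that an ergodic action of a countable group has a finite generator whenever it has a generator of finite Shannon entropy. The method also recovers his later bound on the size of the generator.
\end{abstract}
\maketitle

\section{Introduction}

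Throughout, $G \acts (X, \mu)$ is a measure preserving action of a countable group on a probability space. Given a measurable partition $\alpha$, write $G \cdot \alpha$ for the $\sigma$-algebra generated by all translates of its classes. We call $\alpha$ a \emph{generator} if every measurable set agrees, up to a null set, with a member of $G \cdot \alpha$. When the classes of positive measure cover almost all of $X$, the \emph{Shannon entropy} of $\alpha$ is
$$\sH(\alpha) = - \sum_{A \in \alpha,\ \mu(A) > 0} \mu(A) \log \mu(A),$$
and in all other cases it is infinite. Logarithms are to base $2$.

Krieger \cite{Kr70} showed that an ergodic action of $\Z$ with entropy below $\log k$ has a generator with $k$ classes. For arbitrary countable groups, the existence of finite generators was established by Seward \cite[Theorem 1.1]{S15}. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[Seward] \label{THM MAIN}
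Let $G \acts (X, \mu)$ be an ergodic measure preserving action of a countable group on a standard probability space. If some generator has finite Shannon entropy, then some generator is finite.
\end{thm}

Following Krieger, Seward represents the given generator by words of finite average length and then spreads their letters along orbits. He truncates the words at a large length $C$ and, for each $n$, matches the points having a $(C+n)$th letter with points not yet used. Each of these infinitely many matchings comes from its own exhaustion argument, and one must track how it depends on the sets being matched. The truncated words and displaced letters are then assembled, with separators and flags, into a new labeling. The construction is recast and strengthened in \cite[Sections 3 and 4]{S19} using expressible maps in the pseudo-group of the action. That is the simplest earlier proof we know.

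We keep the Krieger--Seward plan of spreading words along orbits, but carry it out with a single rule. Give each point a mailbox of fixed capacity, and let $g_n$ run through $G$. \emph{At time $n$, each point $x$ mails its next letter to $g_n \cdot x$ if there is room.} The observation behind the proof is that the final contents of the mailboxes allow the whole process to be replayed from the start. Indeed, whether a point mails a letter at time $n$ depends only on the letters mailed earlier. So there is no truncation, no matching lemma, and no case analysis. The full argument is one recursion, one integral identity, and one induction.

The rule has close relatives in the theory of finitary codings, where sites collect unused random bits from other sites until a simulation halts \cite{BS99, HHPR07, Sp20}. In particular, Spinka \cite[Section 2]{Sp20} avoids collisions by letting a site $u$ read only from $u + t$ at time $t$. Our replay is a reading procedure of that kind, with the input arranged so that each point reads its own word. The proof that all letters get mailed is the classical exhaustion argument, as in \cite[Section 3]{S19}.

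Seward later obtained the analogue of Krieger's bound on the number of classes \cite{S19}. To show that nothing is lost by the simplification, we derive this bound from the same rule.

\begin{thm}[Seward] \label{THM SHARP}
Let $G \acts (X, \mu)$ be as in Theorem \ref{THM MAIN} and let $k$ be a positive integer. If some generator $\alpha$ satisfies $\sH(\alpha) < \log k$, then some generator has at most $k$ classes.
\end{thm}

The results of \cite{S19} go further: they prescribe the measures of the classes and hold relative to a factor. Non-ergodic actions are treated by Alpeev and Seward \cite{AS21}. We do not reprove these refinements.

\subsection*{Organization}
Section \ref{SEC MAIN} contains the entire proof of Theorem \ref{THM MAIN}. Section \ref{SEC SHARP}, which is not needed for it, proves Theorem \ref{THM SHARP}. Neither proof invokes a result from the cited papers.

\section{Construction of a finite generator} \label{SEC MAIN}

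Let $\alpha$ be a generator with $\sH(\alpha) < \infty$. After absorbing the null classes into one of the others, we may assume that $\alpha$ is countable and that all its classes have positive measure. A partition $\beta$ is a generator as soon as each class of $\alpha$ agrees with a member of $G \cdot \beta$ up to a null set, because the sets with this property form an invariant $\sigma$-algebra.

We write $S^{<\omega}$ for the countable set of finite words over a finite alphabet $S$, and $|u|$ for the length of a word $u$. The first lemma is a standard estimate from information theory (see \cite{Wy72}).

\begin{lem} \label{LEM WORDS}
There is a map $w : X \to \{0, 1, *\}^{<\omega}$, whose level sets are the classes of $\alpha$, such that $\int |w| \, d\mu \leq \sH(\alpha) + 2$ and each word $w(x)$ contains $*$ exactly once, as its last letter.
\end{lem}

\begin{proof}
List the classes as $A_1, A_2, \ldots$ in order of non-increasing measure, so that $\mu(A_i) \leq 1/i$. For $x \in A_i$ let $w(x)$ be the binary expansion of $i$ followed by $*$. Then $|w(x)| \leq 2 + \log i \leq 2 - \log \mu(A_i)$. Now integrate.
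\end{proof}

\begin{thm} \label{THM BODY}
If $G \acts (X, \mu)$ is ergodic and has a generator $\alpha$ with $\sH(\alpha) < \infty$, then it has a finite generator.
\end{thm}

\begin{proof}
Take $w$ from Lemma \ref{LEM WORDS}, an integer $m > \int |w| \, d\mu$, and a sequence $g_0, g_1, \ldots$ in which every element of $G$ occurs infinitely often. We define measurable word-valued functions $s_n$ and $r_n$, recording what each point has \emph{sent} and \emph{received} before time $n$. The word $s_n(x)$ will always be a prefix of $w(x)$. Start with $s_0$ and $r_0$ empty. Given $s_n$ and $r_n$, put
\begin{equation} \label{EQ RULE}
E_n = \{x \in X : s_n(x) \text{ contains no } * \text{ and } |r_n(g_n \cdot x)| < m\}.
\end{equation}
For $x \in E_n$, let $a_n(x)$ be the letter of $w(x)$ that follows $s_n(x)$, and append it both to $s_n(x)$ and to $r_n(g_n \cdot x)$. Leave all other words unchanged. Since $g_n$ is a bijection, no point receives two letters at once, and this defines $s_{n+1}$ and $r_{n+1}$.

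As $|s_n(x)| \leq |w(x)|$ and $|r_n(x)| \leq m$, these words are eventually constant, say equal to $s(x)$ and $r(x)$. The level sets of $r$ form a finite partition $\beta$. We show that $w = s$ almost everywhere and that $s$ is $G \cdot \beta$-measurable. Since $\alpha$ consists of the level sets of $w$, it follows that $\beta$ is a generator.

\smallskip
\emph{Almost every word is sent in full.} At time $n$ the senders form the set $E_n$ and the recipients form the set $g_n \cdot E_n$. Hence
$$\int |r| \, d\mu = \sum_n \mu(g_n \cdot E_n) = \sum_n \mu(E_n) = \int |s| \, d\mu \leq \int |w| \, d\mu < m.$$
So $V = \{y : |r(y)| < m\}$ has positive measure. By ergodicity, for almost every $x$ there is $g \in G$ with $g \cdot x \in V$. If such an $x$ had $s(x) \neq w(x)$, it would belong to $E_n$ for each of the infinitely many $n$ with $g_n = g$. This is impossible, because $w(x)$ has only finitely many letters.

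\smallskip
\emph{The process can be replayed from $\beta$.} The constant functions $s_0$ and $r_0$ are $G \cdot \beta$-measurable. Suppose that $s_n$ and $r_n$ are too. Then $E_n \in G \cdot \beta$ by \eqref{EQ RULE}. For $x \in E_n$,
$$a_n(x) \text{ is the letter of } r(g_n \cdot x) \text{ in position } |r_n(g_n \cdot x)| + 1.$$
So $a_n$ is $G \cdot \beta$-measurable, and therefore so are $s_{n+1}$ and $r_{n+1}$. By induction this holds for all $n$, and thus $s = \lim_n s_n$ is $G \cdot \beta$-measurable.
\end{proof}

This proves Theorem \ref{THM MAIN}. The argument did not use that $(X, \mu)$ is standard. It also gives the explicit bound $|\beta| < 3^{m+1}$ with $m = \lfloor \sH(\alpha) \rfloor + 3$.

\section{Generators with a given number of classes} \label{SEC SHARP}

We now turn to Theorem \ref{THM SHARP}, and assume throughout that the action is ergodic. An efficient code wastes a bounded number of letters per word. To make this waste negligible, we let only a sparse set of points send words, each on behalf of many other points.

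A set of words is \emph{prefix-free} if no member is a proper prefix of another. We use a weak form of Shannon's code \cite{Sh48}.

\begin{lem} \label{LEM CODE}
Let $p$ be a strictly positive probability vector on a countable set $T$, and let $|S| = q \geq 2$. There is an injection $c : T \to S^{<\omega}$ with prefix-free image such that $|c(t)| \leq 2 - \log p(t) / \log q$ for all $t \in T$.
\end{lem}

\begin{proof}
Choose disjoint half-open intervals $J_t \subseteq [0, 1)$ of lengths $p(t)$. Let $j$ be least with $2 q^{-j} \leq p(t)$, so that $j \leq 2 - \log p(t) / \log q$. Then $J_t$ contains an interval $[i q^{-j}, (i+1) q^{-j})$ with $i$ an integer. Let $c(t)$ be $i$ written with $j$ digits in base $q$. The chosen intervals are disjoint, so no $c(t)$ is a prefix of $c(t')$ for $t' \neq t$.
\end{proof}

Next we restrict the senders and recipients in the construction of Section \ref{SEC MAIN}.

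\begin{lem} \label{LEM MAIL}
Let $M, D \subseteq X$ be measurable and let $S$ be a non-empty finite set. Let $w : M \to S^{<\omega}$ be measurable, with prefix-free image and with $\int_M |w| \, d\mu < \mu(D)$. There is a measurable $\rho : D \to S$ with the following property. If an invariant $\sigma$-algebra $\cF$ contains $M$, $D$, and the level sets of $\rho$, then $w$ agrees almost everywhere on $M$ with an $\cF$-measurable function.
\end{lem}

\begin{proof}
Run the recursion in the proof of Theorem \ref{THM BODY}, replacing \eqref{EQ RULE} by
$$E_n = \{x \in M : s_n(x) \notin w(M), \ g_n \cdot x \in D, \text{ and } r_n(g_n \cdot x) \text{ is empty}\}.$$
Since $w(M)$ is prefix-free, the first condition is equivalent to $s_n(x) \neq w(x)$. For $y \in D$ let $\rho(y)$ be the sole letter of $r(y)$, or a fixed letter if $r(y)$ is empty. We have $\int_D |r| \, d\mu = \sum_n \mu(E_n) \leq \int_M |w| \, d\mu < \mu(D)$. So $V = \{y \in D : r(y) \text{ is empty}\}$ has positive measure, and $s = w$ almost everywhere on $M$ as before. If $s_n$ and $r_n$ are $\cF$-measurable, then so are $E_n$ and $a_n(x) = \rho(g_n \cdot x)$, and hence so are $s_{n+1}$ and $r_{n+1}$. Thus $s$ is $\cF$-measurable.
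\end{proof}

The senders must be recognizable from the new partition. We mark them by a large block of zeros that can occur nowhere else. This device is classical for $\Z$, and recognizable markers for general groups appear in \cite{ST16, S19}. In the next lemma, $Z$ stands for the set of points labeled $0$.

\begin{lem} \label{LEM MARK}
Suppose that $\mu$ has no atoms, and let $\epsilon > 0$. There are a finite set $F \subseteq G$ and measurable sets $M \subseteq F \cdot M \subseteq K$, with $\mu(M) > 0$ and $\mu(K) < \epsilon$, such that every $Z \subseteq X$ with $Z \cap K = F \cdot M$ satisfies $M = \{x : F \cdot x \subseteq Z\}$.
\end{lem}

\begin{proof}
Pick $Y_0$ with $0 < \mu(Y_0) < \epsilon / 4$. By ergodicity there is a finite $F$, containing $1_G$, with $\mu(F^{-1} \cdot Y_0) > 1 - \epsilon / 4$. The set $Y = Y_0 \cup (X \setminus F^{-1} \cdot Y_0)$ has measure less than $\epsilon / 2$ and meets $F \cdot x$ for every $x$. Pick $R$ with $0 < \mu(R) < \epsilon / (2 |F|^3)$, and put
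$$M = \{x : F \cdot x \subseteq F \cdot R\}, \qquad K = Y \cup (F F^{-1} F \cdot R).$$
Then $R \subseteq M \subseteq F \cdot M = F \cdot R \subseteq K$ and $\mu(K) < \epsilon$.

Suppose that $Z \cap K = F \cdot R$. If $x \in M$ then $F \cdot x \subseteq Z$. Conversely, if $F \cdot x \subseteq Z$ then $F \cdot x$ meets $Y \cap Z \subseteq F \cdot R$. So $x \in F^{-1} F \cdot R$, whence $F \cdot x \subseteq K \cap Z = F \cdot R$ and $x \in M$.
\end{proof}

\begin{thm}
If $(X, \mu)$ is standard and the ergodic action $G \acts (X, \mu)$ has a generator $\alpha$ with $\sH(\alpha) < \log k$, where $k$ is a positive integer, then it has a generator with at most $k$ classes.
\end{thm}

\begin{proof}
Note that $k \geq 2$. If a point $x$ has positive measure, then its orbit is conull and $\{\{x\}, X \setminus \{x\}\}$ is a generator. So assume that $\mu$ has no atoms and, as before, that all classes of $\alpha$ have positive measure. Write $\alpha(x)$ for the class of $x$, and let $\eta(t) = -t \log t - (1-t) \log (1-t)$. Choose $\ell \geq 2$ so large that $q = k^\ell - 1$ satisfies $\sH(\alpha) < (\log q) / \ell$. Then choose $0 < \epsilon < 1/2$ with
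\begin{equation} \label{EQ EPS}
2 \epsilon + \frac{\sH(\alpha) + \eta(\epsilon)}{\log q} < \frac{1}{\ell} - 2 \epsilon.
\end{equation}
Take $F$, $M$, and $K$ from Lemma \ref{LEM MARK}, and set $\delta = \mu(M) < \epsilon$.

\smallskip
\emph{Cells.} We divide $X$ into cells as Meyerovitch and Weiss do in \cite{MW24}. Let $g_0 = 1_G, g_1, \ldots$ run through $G$. For almost every $x$ there is a least $n = \tau(x)$ with $g_n \cdot x \in M$. Put $\pi(x) = g_{\tau(x)} \cdot x$. The \emph{cell} of $y \in M$ is $C(y) = \pi^{-1}(y)$. It contains $y$, and it consists of the distinct points $g_n^{-1} \cdot y$ with $n$ in
$$I(y) = \{n : \tau(g_n^{-1} \cdot y) = n\}.$$
We order the cell by $n$. For measurable $f \geq 0$, invariance of $\mu$ gives
\begin{equation} \label{EQ KAC}
\int_M \sum_{x \in C(y)} f(x) \, d\mu(y) = \sum_n \int_{\{\tau = n\}} f \, d\mu = \int f \, d\mu.
\end{equation}
In particular $\int_M |C(y)| \, d\mu(y) = 1$. After discarding an invariant null set, every point lies in a finite cell.

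\smallskip
\emph{Words.} Give each sequence $(A_1, \ldots, A_j)$ of classes of $\alpha$, with $j \geq 1$, the probability
$$p(A_1, \ldots, A_j) = \delta (1 - \delta)^{j-1} \mu(A_1) \cdots \mu(A_j).$$
Let $c$ be the code given by Lemma \ref{LEM CODE} for $p$ and the $q$-letter alphabet
$$S = \{0, \ldots, k-1\}^\ell \setminus \{(1, \ldots, 1)\}.$$
For $y \in M$ put $t(y) = (\alpha(x))_{x \in C(y)}$ and $w(y) = c(t(y))$. Applying \eqref{EQ KAC} to $f = 1$ and to $f(x) = -\log \mu(\alpha(x))$ gives $\int_M - \log p(t(y)) \, d\mu(y) = \eta(\delta) + \sH(\alpha)$. Hence $\int_M |w| \, d\mu$ is at most the left side of \eqref{EQ EPS}.

\smallskip
\emph{Mailboxes.} Cut each cell, from its beginning, into \emph{packets} of $\ell$ consecutive points, leaving fewer than $\ell$ points over. Call a packet \emph{clean} if it misses $K$, and let $D$ be the set of first points of clean packets. Each cell $C$ satisfies $|C \cap D| \geq |C| / \ell - 1 - |C \cap K|$. So by \eqref{EQ KAC} and \eqref{EQ EPS},
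$$\mu(D) \geq \frac{1}{\ell} - \delta - \mu(K) > \frac{1}{\ell} - 2 \epsilon > \int_M |w| \, d\mu.$$
Let $\rho : D \to S$ be given by Lemma \ref{LEM MAIL}. For $y \in D$, label the points of the packet beginning at $y$ by the $\ell$ coordinates of $\rho(y)$, in order. Label the points of $F \cdot M \subseteq K$ by $0$, and all remaining points by $1$. The labels define a partition $\beta$ with at most $k$ classes.

\smallskip
\emph{Decoding.} Let $\cF = G \cdot \beta$. The set $Z$ of points labeled $0$ satisfies $Z \cap K = F \cdot M$, so $M \in \cF$ by Lemma \ref{LEM MARK}. Hence $\tau$, $I$, and $I \circ \pi$ are $\cF$-measurable. The cell containing $x$ is listed in order by the points $g_n^{-1} g_{\tau(x)} \cdot x$ with $n \in I(\pi(x))$. Therefore the following are $\cF$-measurable functions of $x$: its position in its cell, the sequence of labels on that cell, and the set of positions at which that cell meets $F \cdot M$.

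A packet is clean if and only if it misses $F \cdot M$ and its labels are not all $1$. So $D \in \cF$ and $\rho$ is $\cF$-measurable. By Lemma \ref{LEM MAIL} and the injectivity of $c$, the function $t$ agrees almost everywhere on $M$ with an $\cF$-measurable function. Finally, $\alpha(x)$ is the entry of $t(\pi(x))$ at the position of $x$, and $\pi^{-1}(N) \subseteq G \cdot N$ is null whenever $N$ is. Thus every class of $\alpha$ agrees with a member of $\cF$ up to a null set, and $\beta$ is a generator.
\end{proof}

\end{document}
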